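\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ext}{\mathsf{E}}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Radiation field: the full range of decay rates]{Radiation Field for Einstein Vacuum Equations with $n\geq4$:\\ the Full Range of Decay Rates}
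\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Einstein vacuum equations in wave coordinates on $\R^{1+n}$, $n\geq4$, with small Cauchy data in weighted b-Sobolev spaces of regularity $s$ and decay rate $\lambda$. For $1<\lambda<n-2$ and $s>\frac n2+1$, the map from the data to the radiation field is a local homeomorphism, with no loss of derivatives or of decay. Both bounds on $\lambda$ are sharp. For $0<\lambda\leq1$ and $s\geq n+2$, the same result holds after one outgoing light cone has been straightened.
\end{abstract}

\maketitle

\section{Introduction}

Let $g=m+h$ be a perturbation of the Minkowski metric on $\R^{1+n}_{t,x}$, and put $\Gamma_\mu=g^{\alpha\beta}(\partial_\alpha h_{\beta\mu}-\frac12\partial_\mu h_{\alpha\beta})$. The Ricci tensor has the form
\begin{equation}\label{ricci}
2R_{\mu\nu}=-g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}+F_{\mu\nu}(h)(\partial h,\partial h)+\partial_\mu\Gamma_\nu+\partial_\nu\Gamma_\mu,
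\end{equation}
where $F$ is a quadratic form with coefficients analytic in $h$. In wave coordinates $\Gamma=0$, and the vacuum equations become
\begin{equation}\label{red}
g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}=F_{\mu\nu}(h)(\partial h,\partial h).
\end{equation}
The Cauchy data $\bh=(h^0,h^1)=(h,\partial_th)|_{t=0}$ are subject to the harmonic gauge conditions
\begin{equation}\label{gauge}
\Gamma_\mu|_{t=0}=\partial_t\Gamma_\mu|_{t=0}=0,
\end{equation}
in which $\partial_t^2h$ is computed from \eqref{red}. These contain the constraint equations. The radiation field of Friedlander \cite{Fr} is the limit as $t\to\infty$ of
$$
\tilde h_t(\tau,\theta)=t^{\frac{n-1}2}h(t,(t-\tau)\theta),\qquad(\tau,\theta)\in\R\times\Sp .
$$
The nonlinear M\o ller wave operator $\mathscr{R_F}$ sends $\bh$ to this limit $G$. With $\theta^\mu=(1,\theta)$ and indices lowered by $m$, the gauge condition at null infinity is
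\begin{equation}\label{gaugescri}
\theta^\nu G_{\mu\nu}=\tfrac12\theta_\mu\tr_mG .
\end{equation}

F.~Wang \cite{Wa} studied $\mathscr{R_F}$ for $n\geq4$ on the weighted b-Sobolev spaces
$$
X^{s,\lambda}=\rho_0^\lambda H_b^s(\overline{\R^n})\times\rho_0^{\lambda+1}H_b^{s-1}(\overline{\R^n}),\qquad\rho_0=\langle x\rangle^{-1}.
$$
Throughout we write
$$
\delta=\lambda-\tfrac{n-1}2,\qquad\sigma=\tfrac n2-\lambda=\tfrac12-\delta,\qquad M=s-\sigma .
$$
The main theorem of \cite{Wa} concerns $0<\delta<\frac12$ and integers $s=N+1\geq n+7$. It states that the rescaled solution is H\"older continuous up to null infinity, and that $\mathscr{R_F}$ is a continuous and open map from small data satisfying \eqref{gauge} to the solutions of \eqref{gaugescri} in
\begin{equation}\label{wangspace}
\langle\tau\rangle^{-\delta}\big[H_b^{\frac12-\delta}(\overline\R;H^{s-\frac12+\delta}(\Sp))\cap L^2(\Sp;H_b^s(\overline\R))\big].
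\end{equation}

Most other work concerns $n=3$, where stability was proved in \cite{CK} and, in wave coordinates, in \cite{LR}. Lindblad \cite{Li} and Hintz and Vasy \cite{HV} described the asymptotics of the metric. Shen \cite{Sh} proved stability for arbitrarily slow power decay, and LeFloch and Ma \cite{LM} did so in wave coordinates. Lindblad and Schlue \cite{LS} and Yu \cite{Yu} solved model equations from null infinity. Kadar and Kehrberger \cite{KK} built a scattering theory near spatial infinity which includes slowly decaying vacuum solutions. We know of no extension of Wang's theorem, for $n\geq4$, to other weights or to lower regularity.

Here we determine all the weights for which it holds. For $j\in\mathbb N_0$, let $Y_j$ consist of those $G$ whose Fourier transform in $\tau$, a function on $(\R\setminus0)_\omega\times\Sp$, satisfies
$$
\sum_{a+b+l\leq j}\big\||\omega|^{\sigma+a}(\omega\partial_\omega)^b\widehat G\big\|_{L^2(\R;H^l(\Sp))}<\infty .
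$$
Let $Y^{s,\lambda}$ be the real interpolation space $(Y_0,Y_L)_{M/L,2}$, where $L>M$. For $0<\delta<1$ this is the space \eqref{wangspace}; see the Appendix. In general, let $k_0$ be the least integer $k_0\geq0$ with $k_0+\delta>0$. Then $\partial_\tau^{k_0}G$ is a function, and it determines $G$. Set
$$
\mathcal V^{s,\lambda}_\epsilon=\{\bh\in X^{s,\lambda}:\|\bh\|<\epsilon,\ \eqref{gauge}\text{ holds}\},\qquad
\mathcal W^{s,\lambda}=\{G\in Y^{s,\lambda}:\eqref{gaugescri}\text{ holds}\}.
$$

\begin{theorem}\label{T1}
Let $n\geq4$, let $s>\frac n2+1$ be real, and let $1<\lambda<n-2$, that is, $|\delta|<\frac{n-3}2$. If $\epsilon$ is small, every $\bh\in\mathcal V^{s,\lambda}_\epsilon$ generates a vacuum solution $m+h$ in wave coordinates on $\{t\geq0\}$, and the following hold.
\begin{itemize}
\item[(i)] There is a unique $G\in\mathcal W^{s,\lambda}$ such that $\partial_\tau^{k_0}\tilde h_t\to\partial_\tau^{k_0}G$ in $L^2_{\rm loc}$. If $\delta>0$, then $\tilde h_t\to G$ locally uniformly.
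\item[(ii)] The map $\mathscr{R_F}:\bh\mapsto G$ is a homeomorphism of $\mathcal V^{s,\lambda}_\epsilon$ onto an open neighborhood of $0$ in $\mathcal W^{s,\lambda}$, and $\|G\|_{Y^{s,\lambda}}\simeq\|\bh\|_{X^{s,\lambda}}$.
\end{itemize}
\end{theorem}

The range of weights cannot be enlarged.

\begin{theorem}\label{T2}
Let $n\geq4$, $s>\frac n2+1$, and let $\epsilon>0$ be small.
\begin{itemize}
\item[(i)] If $\lambda\geq n-2$, then $\mathscr{R_F}(\mathcal V^{s,\lambda}_\epsilon)$ contains no neighborhood of $0$ in $\mathcal W^{s,\lambda}$.
\item[(ii)] If $0<\lambda\leq1$, then $\mathcal V^{s,\lambda}_\epsilon$ contains the data of a smooth global solution such that $\partial_\tau^k\tilde h_t$ has no distributional limit for any $k$.
\end{itemize}
\end{theorem}

The first obstruction comes from the mass. The second comes from the unbounded displacement of the light cones, and it can be removed.

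\begin{theorem}\label{T3}
Let $n\geq4$, $0<\lambda\leq1$, and let $s\geq n+2$ be real. If $\epsilon$ is small, every $\bh\in\mathcal V^{s,\lambda}_\epsilon$ generates a vacuum solution $m+h$ in wave coordinates on $\{t\geq0\}$. There is a diffeomorphism $\Phi(t,x)=(t+f(t,x),x)$ of $\{t\geq0\}$, with $f|_{t=0}=0$ and $|\partial f|\lesssim\epsilon\jt^{-\kappa}$ for some $\kappa>0$, such that \textup{(i)} and \textup{(ii)} of Theorem \ref{T1} hold with $h\circ\Phi$ in place of $h$.
\end{theorem}

The map $\Phi$ is constructed from an eikonal equation. If $\lambda<\min\{1,\frac{n-3}2\}$, it sends the cone $|x|=1+t$ onto the outgoing null hypersurface of $g$ issuing from the initial unit sphere. In the remaining cases we use the eikonal equation of a mollified metric. The regularity in Theorem \ref{T3} does not depend on $\lambda$. Applying the theorems in both time directions gives the following.

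\begin{corollary}
Let $n\geq4$ and $0<\lambda<n-2$, with $s$ and the radiation field as in Theorem \ref{T1} or \ref{T3}. Every small $G\in\mathcal W^{s,\lambda}$ is the radiation field of exactly one element of $\mathcal V^{s,\lambda}_\epsilon$. The scattering operator from past to future radiation fields is a homeomorphism between neighborhoods of $0$.
\end{corollary}

We do not treat $n=3$, we do not revisit the H\"older estimate of \cite{Wa}, and we do not claim that the bounds on $s$ are optimal.

The starting point is that $X^{s,\lambda}$ controls exactly $M$ of Klainerman's vector fields \cite{Kl} in $\dot H^\sigma\times\dot H^{\sigma-1}$. Products of functions with such bounds are integrable in time in the range of exponents given by the Sobolev product rule in dimension $n-2$. This is the range $1<\lambda<n-2$. Openness is deduced in \cite{Wa} from the implicit function theorem. We solve the equations from infinity instead, so differentiability of the solution map is not needed. Fractional $M$ and continuity are handled with Tao's frequency envelopes \cite{Ta}, following the scheme of \cite{IT,ABITZ}, with regularity in the vector fields in the role of frequency. Coordinates adapted to bent light cones appear in \cite{Al,Li,HV,KK,LM}. To avoid losing derivatives in Theorem \ref{T3}, we use the fact, known from \cite{KR,ST}, that the wave equation makes a null hypersurface smoother than the eikonal equation alone would.

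Section \ref{S2} fixes the function spaces and treats free waves. Sections \ref{S3} and \ref{S4} contain the product and energy estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}.

\section{Geometric Setting}\label{S2}

We work on $t\geq0$ and write $r=|x|$, $\theta=x/r$, $\nabla=\nabla_x$, $\Box=-\partial_t^2+\Delta$. The letter $\Theta$ denotes various functions analytic near $0$. Let $P_\nu$, $\nu\in2^{\mathbb Z}$, be spatial Littlewood--Paley projections with radial symbols, and put
$$
[v]_\eta=\eta^{n/2}\sup_x\|v\|_{L^2(B(x,1/\eta))}.
$$
Summing over cubes of side $1/\eta$, and using duality for the second inequality, we have
\begin{equation}\label{uloc}
\|vP_\eta w\|_{L^2}\lesssim[v]_\eta\|P_\eta w\|_{L^2},\quad
\|P_\eta(vw)\|_{L^2}\lesssim[v]_\eta\|w\|_{L^2},\quad
\|P_\eta w\|_{L^\infty}\lesssim[P_\eta w]_\eta .
\end{equation}

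\subsection{Sobolev Spaces}
Let $1=\sum_{j\geq0}\chi_j$ be a dyadic partition of unity on $\R^l$, with $\langle x\rangle\simeq2^j$ on the support of $\chi_j$. The space $H^{a,\lambda}=\rho_0^\lambda H^a_b(\overline{\R^l})$ has the norm
$$
\|u\|^2=\sum_j2^{2j\lambda}\|(\chi_ju)(2^j\cdot)\|_{H^a}^2 .
$$
The following fact is classical. A proof is in the Appendix.

\begin{lemma}\label{loc}
If $|a|<l/2$, then $H^{a,l/2-a}=\dot H^a(\R^l)$.
\end{lemma}

Hence, for $|a|<n/2$ and $j\in\mathbb N_0$,
\begin{equation}\label{tang}
\|u\|_{H^{a+j,n/2-a}}\simeq\sum_{|I|\leq j}\|V^Iu\|_{\dot H^a},
\end{equation}
where $V$ runs through $\partial_i$ and $x_i\partial_l$. It suffices to let $V$ run through $\partial_i$, the rotations and $x\cdot\nabla$. Indeed, on the Fourier side $\xi_l\partial_{\xi_i}$ is a combination of the rotations and $\xi\cdot\nabla_\xi$ with smooth coefficients homogeneous of degree $0$. Cutting off and mollifying in $\xi$ shows that functions with $\hat u\in C_c^\infty(\R^n\setminus0)$ are dense.

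\subsection{Vector Fields}
Let $Z$ denote any of
$$
\partial_\alpha,\qquad Z_{00}=t\partial_t+x\cdot\nabla,\qquad Z_{0i}=t\partial_i+x_i\partial_t,\qquad Z_{ij}=x_i\partial_j-x_j\partial_i .
$$
They span a Lie algebra in which the translations form an ideal, and $[\Box,Z]$ is a constant multiple of $\Box$.

A \emph{scale} $B$ is a sequence of spaces $B_j$ with increasing norms $\|\cdot\|_j$. A linear map of scales is \emph{bounded} if it is bounded for each $j$. For $|a|<n/2$ and $\gamma\geq0$, the scale $E^{a,\gamma}$ consists of continuous $\dot H^a$-valued functions of $t$, with
$$
\|u\|_j=\sum_{|I|\leq j}\|\jt^\gamma Z^Iu\|_{L^\infty_t\dot H^a}.
$$
Put $E^a=E^{a,0}$. A \emph{symbol of order} $-l$ is a function with $|\partial^\alpha b|\lesssim_\alpha(1+t+r)^{-l-|\alpha|}$. By Lemma \ref{loc}, symbols of order $0$ are bounded on $E^a$, and those of order $-1$ map $E^a$ to $E^{a-1}$. The identity $(1+t^2+r^2)\partial_t=\partial_t+tZ_{00}+x^iZ_{0i}-2t\,x\cdot\nabla$ therefore gives
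\begin{equation}\label{dt}
\nabla:E^a_j\to E^{a-1}_j,\qquad\partial_t:E^a_{j+1}\to E^{a-1}_j .
\end{equation}
Restriction to $t=0$ maps $E^a_j$ to $H^{a+j,n/2-a}$. To see this, apply \eqref{tang} to the averages $u_\rho=\int\rho(t)u(\eta t)\,dt$, $\rho\in C_c^\infty(0,\infty)$, which satisfy $x\cdot\nabla u_\rho=(Z_{00}u)_\rho+u_{(t\rho)'}$, and let $\eta\to0$.

Data are measured in the scale $X_j=X^{\sigma+j,\lambda}$, so $X_0=\dot H^\sigma\times\dot H^{\sigma-1}$. Solutions are measured in the scale
$$
\cE=\{u\in E^\sigma:\partial u\in E^{\sigma-1}\}.
$$
We write $u[0]=(u,\partial_tu)|_{t=0}$. If a free wave $u_+$ satisfies $\|\partial(u-u_+)(t)\|_{\dot H^{\sigma-1}}\to0$, we write $u[\infty]=u_+[0]$.

\subsection{Free Waves}

\begin{lemma}\label{free}
Let $0<\lambda<n-1$ and $s>\frac n2+1$.
\begin{itemize}
\item[(i)] If $\Box u=0$, then $\|u\|_{\cE_j}\simeq\|u[0]\|_{X_j}$.
\item[(ii)] For any $u$ and $t\geq2R+1$, we have $\|\partial_\tau^{k_0}\tilde u_t\|_{L^2(|\tau|\leq R)}\lesssim_R\|u(t)\|_{\dot H^{\max(\sigma,k_0)}}$.
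\item[(iii)] There is an isomorphism $\mathcal R:X^{s,\lambda}\to Y^{s,\lambda}$ such that $\partial^{k_0}_\tau\tilde u_t\to\partial_\tau^{k_0}\mathcal Ru[0]$ in $L^2_{\rm loc}$ for free waves $u$. A tensor-valued free wave satisfies
$$
\Gamma^0_\mu(u):=\partial^\alpha u_{\alpha\mu}-\tfrac12\partial_\mu\tr_mu=0
$$
if and only if $\mathcal Ru[0]$ satisfies \eqref{gaugescri}.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\hat u=\sum_\pm e^{\mp it|\xi|}a_\pm(\xi)$. Each $Z$ acts on $a_\pm$ as a combination of $1$, $|\xi|$, $\xi\cdot\nabla_\xi$ and the rotations, with coefficients homogeneous of degree $0$. Together with \eqref{tang}, this gives (i).

The left side of (ii) is bounded by the $L^2$ norm of $\nabla^{k_0}u$ on the shell $|t-r|\leq R$. The indicator function of the shell has $[\,\cdot\,]_\eta\lesssim_R\eta^{1/2}$ for $\eta\leq1$. Since $\sigma-k_0<\frac12$, (ii) follows from \eqref{uloc}.

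If $a_\pm\in C_c^\infty(\R^n\setminus0)$, stationary phase shows that $\tilde u_t$ converges locally with all derivatives to $G$, where
$$
\widehat G(\mp\omega,\theta)=c_\pm\,\omega^{\frac{n-1}2}a_\pm(\pm\omega\theta),\qquad\omega>0,\quad c_\pm\neq0 .
$$
In polar coordinates this formula is an isomorphism $X_j\to Y_j$ for every $j$. By interpolation it is one from $X^{s,\lambda}$ to $Y^{s,\lambda}$. Since $k_0<s$, the convergence extends by (ii) and density. Under this formula $\partial_\mu$ becomes $-\theta_\mu\partial_\tau$, which gives the last assertion.
\end{proof}

\section{Product Estimates}\label{S3}

\subsection{Decay}
For $K\geq1$ and $u$ in a scale, put $|u|_K=\max_{j\leq2n}K^{-j}\|u\|_j$. In this subsection
$$
0\leq\gamma\leq\tfrac{n-1}2,\qquad d=\tfrac n2-\gamma .
$$

\begin{lemma}\label{disp}
For $u\in E^a$, $K\geq1$ and $\eta\lesssim\nu$,
$$
[P_\nu u(t)]_\eta\lesssim\eta^d\alpha_\nu,\qquad\text{where}\quad\alpha_\nu=(K/\jt)^\gamma\,\nu^{-a}(1+\nu/K)^{-n}|u|_K .
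$$
\end{lemma}

\begin{proof}
For $t\leq1$ this follows from $\|P_\nu u\|_{L^2}\lesssim\nu^{-a}(1+\nu/K)^{-2n}|u|_K$ and $\eta^\gamma\lesssim\nu^\gamma$.

Let $t\geq1$. It suffices to show, for every ball $B$ of radius $1/\eta$, that
\begin{equation}\label{ball}
\|P_\nu u(t)\|_{L^2(B)}\lesssim\min\{1,K/(\eta t)\}^{\frac{n-1}2}\,\nu^{-a}\max_{j\leq n}K^{-j}\|u\|_j .
\end{equation}
The factor $(1+\nu/K)^{-n}$ then comes from applying \eqref{ball} to $\nabla^nu$ as well. We may assume $\eta t\geq K$.

A sphere of radius $r\geq t/4$ about the origin meets $B$ in a set of angular measure $O((\eta t)^{1-n})$. On the unit sphere,
$$
\|v\|_{L^\infty}\lesssim K^{\frac{n-1}2}\sum_{|I|\leq n}K^{-|I|}\|Z_{ij}^Iv\|_{L^2}.
$$
Since the rotations commute with $P_\nu$, this proves \eqref{ball} on $B\cap\{r\geq t/4\}$.

Next let $\chi=\chi(x/t)$ equal $1$ for $r\leq t/2$ and $0$ for $r\geq3t/4$. Then $t^n\nabla^n(\chi u)=\sum_{|I|\leq n}b_I(x/t)Z^Iu$ with $b_I\in C_c^\infty$. So $\|P_\nu(\chi u)\|_{L^2}\lesssim(\nu t)^{-n}\nu^{-a}\|u\|_n$. Finally, let $k_\nu$ be the kernel of $P_\nu$. For $|x|\leq t/4$ its rapid decay gives
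$$
|P_\nu((1-\chi)u)(x)|\leq\|(1-\chi)k_\nu(x-\cdot)\|_{\dot H^{-a}}\|u\|_0\lesssim(\nu t)^{-2n}\nu^{\frac n2-a}\|u\|_0 .
$$
These two bounds prove \eqref{ball} on $\{r\leq t/4\}$.
\end{proof}

\begin{definition}
A product of scales $B\times B'\to B''$ has \emph{loss} $\mu$ if, for all $K\geq1$,
$$
\|uv\|_0\lesssim K^\mu\min\{|u|_K\|v\|_0,\ \|u\|_0|v|_K\}.
$$
\end{definition}

\begin{lemma}\label{prod}
Let $u\in E^a$.
\begin{itemize}
\item[(i)] If $a<d$, then $\|u(t)\|_{L^\infty}\lesssim\jt^{-\gamma}K^{\frac n2-a}|u|_K$.
\item[(ii)] If $-d<b\leq a<d$, the product $E^a\times E^b\to E^{b,\gamma}$ has loss $\frac n2-a$.
\item[(iii)] If $\gamma\geq1$, $|b|<d$ and $a<d+1$, then
$$
\big\|[|\nabla|^b,u(t)]\partial_iw\big\|_{L^2}\lesssim\jt^{-\gamma}K^{\frac n2+1-a}|u|_K\|w\|_{\dot H^b}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
For $0<e-a<n$ we have
\begin{equation}\label{sum}
\sum_\nu\alpha_\nu\nu^e\lesssim\jt^{-\gamma}K^{\gamma+e-a}|u|_K .
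\end{equation}
Since $\|P_\nu u\|_{L^\infty}\lesssim\alpha_\nu\nu^d$, (i) follows.

We claim that, for $-d<b\leq b'<d$,
\begin{equation}\label{mult}
\|(P_\nu u)w\|_{\dot H^b}\lesssim\alpha_\nu\,\nu^{d+b-b'}\|w\|_{\dot H^{b'}}.
\end{equation}
For the part of $w$ at frequencies $\gg\nu$, use the $L^\infty$ bound and orthogonality. In the other terms, one of the input and output frequencies is $\simeq\nu$ and the other is some $\eta\lesssim\nu$. By \eqref{uloc} these terms contribute at most
$$
\alpha_\nu\sum_{\eta\lesssim\nu}\big(\eta^{d-b'}\nu^b+\eta^{d+b}\nu^{-b'}\big)\|w\|_{\dot H^{b'}}.
$$
This proves \eqref{mult}. For (ii), apply it to the factor in $E^a$ with $b'=b$, or to the factor in $E^b$ with $b'=a$, and sum by \eqref{sum}.

For (iii), replace $u$ by $P_\nu u$. The part of $w$ at frequencies $\gg\nu$ contributes $O(\|\nabla P_\nu u\|_{L^\infty}\|w\|_{\dot H^b})$, by the mean value theorem applied to the kernel of the commutator. The remaining part $w'$ satisfies $\|\partial_iw'\|_{\dot H^b}\lesssim\nu\|w\|_{\dot H^b}$. For it we estimate the two terms of the commutator separately, by \eqref{mult} and by the $L^\infty$ bound. In all cases we get $\alpha_\nu\nu^{d+1}\|w\|_{\dot H^b}$, and \eqref{sum} applies.
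\end{proof}

\subsection{Envelopes}
Fix an even integer $L\geq2M+4n+4$. An \emph{envelope} is a sequence $(c_k)_{k\geq0}$ with $0<c_k\leq1$ and $c_{k-1}\leq2c_k$. No constant below depends on the envelope.

\begin{definition}
In any scale, $\tn u$ is the infimum of all $A$ for which
\begin{equation}\label{dec}
u=\sum_{k\geq0}u_k,\qquad\|u_k\|_j\leq Ac_k2^{k(j-M)}\quad(0\leq j\leq L).
\end{equation}
\end{definition}

Then $\|u\|_j\lesssim\tn u$ for $j<M$, and bounded linear maps of scales are bounded for $\tn\cdot$. In the scales we use, closed balls for $\tn\cdot$ are complete for $\|\cdot\|_0$: take weak-$*$ limits of the pieces along a diagonal subsequence. From \eqref{dec} we get
\begin{equation}\label{piece}
|Z^Iu_k|_{2^k}\lesssim A\,2^{k(|I|-M)}\qquad\text{for }|I|\leq\tfrac L2+1 .
\end{equation}

\begin{lemma}\label{alg}
If a product has loss $\mu<M$, then
$$
\tn{uv}\lesssim\tn u\tn v,\qquad\|uv\|_0\lesssim\min\{\tn u\|v\|_0,\ \|u\|_0\tn v\}.
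$$
\end{lemma}

\begin{proof}
The second estimate follows by summing \eqref{piece}. For the first, take decompositions with $A=1$. As the $k$-th piece of $uv$ take $\sum_{l\leq k}u_kv_l+\sum_{l<k}u_lv_k$. By symmetry it suffices to consider $Z^Iu_k\,Z^Jv_l$ with $l\leq k$ and $|I|+|J|\leq j\leq L$.

If $|J|\leq L/2$, apply \eqref{piece} to $v_l$. The result is $c_k2^{k(|I|-M)}2^{l(|J|+\mu-M)}$. Otherwise apply \eqref{piece} to $u_k$, and use $c_l\leq2^{k-l}c_k$. The result is $c_k2^{k(|I|+1+\mu-M)}2^{l(|J|-1-M)}$, with $|J|>M+2$. In both cases the sum over $l\leq k$ is $O(c_k2^{k(j-M)})$.
\end{proof}

Call a map $Q$, defined for small $\tn U$, \emph{tame of order} $l\geq1$ if
$$
\tn{Q(U)}\lesssim\tn U^l,\qquad\|Q(U)-Q(U')\|_0\lesssim(\tn U+\tn{U'})^{l-1}\|U-U'\|_0 .
$$
Consider an expression built from bounded linear maps, products with loss less than $M$, and convergent power series. By Lemma \ref{alg}, it is tame of order $l$ if it has no terms of degree less than $l$.

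\begin{lemma}\label{env}
Each $\bh\in X^{s,\lambda}$ has an envelope with $\|c\|_{\ell^2}\leq1$ and $\tn\bh\lesssim\|\bh\|_{X^{s,\lambda}}$. Conversely, $\|\bh\|_{X^{s,\lambda}}\lesssim\|c\|_{\ell^2}\tn\bh$. If $c\in\ell^2$, the topologies of $X_0$ and $X^{s,\lambda}$ agree on sets bounded for $\tn\cdot$.
\end{lemma}

\begin{proof}
Apply the $k$-th inhomogeneous Littlewood--Paley projection to each $(\chi_i\bh)(2^i\cdot)$, cut off, scale back and sum over $i$. This gives $\bh=\sum\bh_k$, with $\|\bh_k\|_j\leq c_k'2^{k(j-M)}$ and $\|c'\|_{\ell^2}\lesssim\|\bh\|_{X^{s,\lambda}}$. Take $c_k$ proportional to $\sum_l2^{-|k-l|}c'_l$.

Conversely, $0<M<L$, so the Cauchy--Schwarz inequality in the frequency variable of each rescaled annulus gives $\|\sum_{k\geq l}\bh_k\|^2_{X^{s,\lambda}}\lesssim A^2\sum_{k\geq l}c_k^2$ under \eqref{dec}. The other two assertions follow.
\end{proof}

\section{Energy Estimates}\label{S4}

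Let $0<\lambda<n-2$. Fix $0<\kappa<\min\{\frac12,\lambda,n-2-\lambda\}$, with $\kappa<\lambda-1$ if $\lambda>1$. Sources are measured in $\cN=E^{\sigma-1,1+\kappa}$. For $\gamma=1+\kappa$ we have $|\sigma-1|<d$, and also $\sigma<d$ if $\lambda>1$.

We consider $P=\Box+H^{\alpha\beta}\partial_\alpha\partial_\beta$, with $H$ symmetric and $H^{00}=0$. A \emph{coefficient} is a pair $(H,A)$ such that
$$
H^{\alpha\beta}\partial_\alpha\partial_\beta=\sum_{Z,\beta}A^{Z,\beta}Z\partial_\beta=:AZ\partial .
$$
We use two kinds of scales of such pairs.
\begin{itemize}
\item Type I, for $\lambda>1$: $A=H\in E^\sigma$, and only translations occur among the $Z$. Put $\mu=\lambda$.
\item Type II: $(H,A)\in E^a\times E^{a-1}$, for some fixed $a\in[\sigma,\frac n2-\kappa)$. Put $\mu=\lambda+1$.
\end{itemize}
We also allow a sum of two coefficients of type II with different $a$, and then add their norms. By Lemma \ref{prod}(ii), the product of $A$ with an element of $E^{\sigma-1}$ lies in $\cN$, with loss $\mu$.

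\begin{proposition}\label{lin}
Let $M>\mu+1$, let $\tn{(H,A)}$ be small, and let $*\in\{0,\infty\}$. If $\tn\bh$ and $\tn F_{\cN}$ are finite, the problem $Pu=F$, $u[*]=\bh$ has a unique solution in $\cE_1$. It satisfies
\begin{equation}\label{linest}
\tn u+\tn{u[0]}+\tn{u[\infty]}\lesssim\tn\bh+\tn F .
\end{equation}
The solutions of two such problems satisfy
\begin{equation}\label{lip}
\|u-u'\|_0\lesssim\|\bh-\bh'\|_0+\|F-F'\|_0+\tn{u'}\,\|A-A'\|_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tn{(H,A)}<\epsilon$.

\emph{Step 1: the basic inequality.} Apply Lemma \ref{prod}(i) and (iii) to the pieces of $H$, using \eqref{dt} for $\partial H$ in type II. Since $M>\mu+1$, the bounds can be summed. We get $|H|\lesssim\epsilon$ and
$$
\|\partial H(t)\|_{L^\infty}+\big\|[|\nabla|^{\sigma-1},H(t)]\partial_i\big\|_{\dot H^{\sigma-1}\to L^2}\lesssim\epsilon\jt^{-1-\kappa}.
$$
Every term of $H\partial^2$ contains a spatial derivative. So the standard energy inequality for $|\nabla|^{\sigma-1}u$, used in both time directions, gives
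\begin{equation}\label{en}
\|u\|_{\cE_0}\lesssim\inf_t\|\partial u(t)\|_{\dot H^{\sigma-1}}+\|Pu\|_{\cN_0},\qquad u\in\cE_1 .
\end{equation}
This proves uniqueness. It also proves \eqref{lip}, because $\|(A-A')Z\partial u'\|_{\cN_0}\lesssim\|A-A'\|_0\tn{u'}$ by \eqref{piece}. We note that Duhamel's formula gives
\begin{equation}\label{duh}
\|\partial(u-u_+)(t)\|_{\dot H^{\sigma-1}}\lesssim\jt^{-\kappa}\|\Box u\|_{\cN_0}.
\end{equation}

\emph{Step 2: commutation.} Suppose that $H,A,F,\bh$ are smooth and compactly supported. Then the solution exists, is smooth, and equals a free wave for large $t$. All its norms are finite. We claim that
\begin{equation}\label{comm}
\|u\|_j+\|u[\infty]\|_j\lesssim\|\bh\|_j+\|F\|_j+\sum_{\substack{|I|+|J|\leq j+1\\ 1\leq|J|\leq j}}\|Z^IA\cdot Z^J\partial u\|_{\cN_0}.
\end{equation}
By the Leibniz rule and $\Box u=F-AZ\partial u$, the last two terms bound $\|PZ^Iu\|_{\cN_0}$ for $|I|\leq j$. If $*=\infty$, apply \eqref{en} to $Z^Iu$ at a large time and use Lemma \ref{free}(i). If $*=0$, first apply \eqref{en} at $t=0$ to words in $\partial_i,Z_{ij},Z_{00}$. These fields are tangent to $t=0$, and by \eqref{tang} they control $\|u[\infty]\|_j$. Then use the case $*=\infty$.

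\emph{Step 3: the pieces.} Normalize $\tn\bh+\tn F<1$, and decompose $(H,A),F,\bh$ as in \eqref{dec}. Suppose first that there are finitely many pieces, all smooth and compactly supported. A superscript $k$ denotes the sum of the pieces of index at most $k$. Let $u^k$ solve the problem with $(H^k,A^k),F^k,\bh^k$. Put $u_k=u^k-u^{k-1}$, with $u^{-1}=0$. Let $B<\infty$ be the least constant such that
$$
\|u_k\|_j\leq Bc_kK^{j-M}\qquad\text{for all }k\text{ and }j\leq L,\qquad K=2^k .
$$
Call a number of derivatives \emph{low} if it is at most $L/2+1$. From \eqref{piece}, $M>\mu+1$ and $c_l\leq2^{k-l}c_k$ we obtain three facts.
\begin{itemize}
\item[(a)] For $|I|$ low, multiplication by $Z^IA_k$ or by $Z^I\partial u_k$ maps the level $0$ space of the other factor to $\cN_0$, with norm $O(\epsilon K^{|I|-1})$ or $O(BK^{|I|-1})$ respectively.
\item[(b)] The same holds for $A^k$ and $u^k$, with exponent $(|I|-1)_+$.
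\item[(c)] For $L/2\leq i\leq L$, the norms $\|A^k\|_i$, $\|u^k\|_i$ and $\|F^k\|_i+\|\bh^k\|_i$ are $O(c_kK^{i-M})$ times $\epsilon$, $B$ and $1$ respectively.
\end{itemize}

Apply \eqref{comm} to $u^k$ with $j=L$. In each product one factor carries $i\leq L/2$ vector fields and the other at most $L-(i-1)_+$. By (b) and (c),
$$
\|u^k\|_L\lesssim(1+\epsilon B)c_kK^{L-M}.
$$
The same bound follows for $\|u_k\|_L$.

For $j\leq L-1$, apply \eqref{comm} to the equation
$$
(\Box+A^kZ\partial)u_k=F_k-A_kZ\partial u^{k-1}.
$$
The source produces terms $Z^IA_k\cdot Z^J\partial u^{k-1}$ with $|I|+|J|\leq j+1$ and $|J|\geq1$. If $|J|$ is low, use (b) for $u^{k-1}$. Otherwise use (a) for $A_k$ and (c) for $u^{k-1}$. The commutator produces terms $Z^IA^k\cdot Z^J\partial u_k$ with $|I|+|J|\leq j+1$ and $|J|\leq j$. If $|I|$ is low, use (b) for $A^k$. Otherwise use (a) for $u_k$ and (c) for $A^k$. In all four cases the term is $O(\epsilon Bc_kK^{j-M})$.

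Thus $B\lesssim1+\epsilon B$, and so $B\lesssim1$. The same applications of \eqref{comm} bound $u_k[\infty]$, and restriction bounds $u_k[0]$. This proves \eqref{linest} in the smooth case.

\emph{Step 4: approximation.} Keep finitely many pieces. Mollify them at scale $\eta$, with a kernel supported in $t<0$, and multiply them by a cutoff $\chi(\eta t,\eta x)$. Treat the data in the same way in $x$ alone. These operations are bounded on the scales uniformly in $\eta\leq1$. Indeed, the cutoffs are symbols of order $0$, and the commutator of $Z$ with a mollifier is a convolution of the same kind. Mollification changes the relation $H\partial^2=AZ\partial$ by terms $\eta(\rho'_\eta*A)\partial^2$, which we absorb in $A$.

Step 3 gives uniform bounds. Let $\eta\to0$, take weak-$*$ limits of the $u_k$, and sum over $k$. The sum converges in $\cE_2$ since $M>2$, and it solves the equation. The condition at infinity passes to the limit by \eqref{duh}.
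\end{proof}

\section{Nonlinear M\o ller Wave Operator}\label{S5}

We prove Theorem \ref{T1}. The hypothesis $s>\frac n2+1$ says exactly that $M>\lambda+1$.

\subsection{The Two Existence Problems}
Divide \eqref{red} by $-g^{00}$ and write $u=h$. The equation becomes
\begin{equation}\label{short}
\Box u+H(u)\partial^2u=N(u):=\Theta(u)(\partial u,\partial u),\qquad H(0)=0,\quad H^{00}=0 .
\end{equation}
By Lemma \ref{prod}(ii), $E^\sigma$ acts on $E^\sigma$ and on $E^{\sigma-1}$ with loss $\lambda$, and the product $E^{\sigma-1}\times E^{\sigma-1}\to\cN$ has loss $\lambda+1$. So $H(u)$ is a coefficient of type I which is tame of order $1$, and $N:\cE\to\cN$ is tame of order $2$.

Let $*\in\{0,\infty\}$ and let $\tn\bh$ be small. Send $u$ to the solution $u'$ of
$$
\Box u'+H(u)\partial^2u'=N(u),\qquad u'[*]=\bh .
$$
By Proposition \ref{lin}, $\tn{u'}\lesssim\tn\bh+\tn u^2$, and the map is a contraction for $\|\cdot\|_0$ on a small ball for $\tn\cdot$. Let $\mathcal M$ be the set of solutions of \eqref{short} in such a ball for the largest envelope, $c\equiv1$. We have proved the following, for both values of $*$.
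\begin{itemize}
\item[(A)] On $\mathcal M$, $\|u-u'\|_0\simeq\|u[*]-u'[*]\|_0$.
\item[(B)] If $\tn\bh$ is small for some envelope, there is $u\in\mathcal M$ with $u[*]=\bh$. For that envelope, $\tn u+\tn{u[0]}+\tn{u[\infty]}\lesssim\tn\bh$.
\end{itemize}

\subsection{The Homeomorphism}\label{homeo}
By (A), (B) and Lemma \ref{env}, the maps $W:u[0]\mapsto u[\infty]$ and $W':u[\infty]\mapsto u[0]$, $u\in\mathcal M$, are defined on a ball $B_{\epsilon_0}\subset X^{s,\lambda}$. They increase the norm by at most a constant factor, and each inverts the other wherever the composition is defined.

They are continuous. Let $\bh_i\to\bh$ in $B_{\epsilon_0}$. Every subsequence has a further subsequence with $\sum\|\bh_i-\bh\|\leq\epsilon_0$. Add the envelopes of $\bh$ and of the $\bh_i-\bh$, each weighted by the corresponding norm, and divide by $2\epsilon_0$. This gives one envelope in $\ell^2$ for which $\tn\bh+\tn{\bh_i}\lesssim\epsilon_0$. By (B) the images are bounded for $\tn\cdot$, and by (A) they converge in $X_0$. By Lemma \ref{env} they converge in $X^{s,\lambda}$.

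For $\epsilon\ll\epsilon_0$, the set $W(B_\epsilon)=\{\bh\in B_{\epsilon_0}:W'\bh\in B_\epsilon\}$ is open. Hence $\mathcal RW$ is a homeomorphism of $B_\epsilon$ onto an open neighborhood of $0$ in $Y^{s,\lambda}$, and $\|\mathcal RW\bh\|\simeq\|\bh\|$.

\subsection{The Radiation Field}\label{rad}
By \eqref{dec}, $(u-u_+)(t)$ is bounded in $\dot H^a$ for $\sigma\leq a<s$. It tends to $0$ in $\dot H^\sigma$, hence also in $\dot H^{\max(\sigma,k_0)}$. Lemma \ref{free} gives $\partial_\tau^{k_0}\tilde u_t\to\partial_\tau^{k_0}G$ in $L^2_{\rm loc}$, with $G=\mathcal RW\bh$.

If $\delta>0$, then $\sigma<\frac12$. Lemma \ref{prod}(i) with $\gamma=\frac{n-1}2$ gives $|u|+|Zu|\lesssim\jt^{-\frac{n-1}2}$. So the $\tilde u_t$ are locally equicontinuous, and the convergence is locally uniform.

\subsection{The Gauge Condition}\label{gg}
The metric is locally in $C^1\cap H^3$, by the bounds above and the equation. This is enough for the contracted Bianchi identity. By \eqref{ricci}, $2R_{\mu\nu}=\partial_\mu\Gamma_\nu+\partial_\nu\Gamma_\mu$, so that identity reads
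$$
\Box\Gamma+H(u)\partial^2\Gamma=\Theta(u)(\partial u,\partial\Gamma).
$$
Since $M>2$, we have $\Gamma\in E_2^{\sigma-1}\subset\cE_1$. The right side has $\cN_0$ norm $O(\epsilon\|\Gamma\|_{\cE_0})$. So \eqref{en} gives
\begin{equation}\label{Gam}
\|\Gamma\|_{\cE_0}\lesssim\inf_t\|\partial\Gamma(t)\|_{\dot H^{\sigma-1}}.
\end{equation}

By Lemma \ref{prod}(ii), $\Gamma-\Gamma^0(u)\in E_1^{\sigma-1,\kappa}$. Also $\partial^2(u-u_+)\to0$ in $\dot H^{\sigma-1}$. This follows by interpolation for $\nabla\partial$, and then from $\Box u\in\cN_0$ for $\partial_t^2$. Therefore $\|\partial\Gamma(t)\|_{\dot H^{\sigma-1}}$ tends to the conserved quantity $\|\partial\Gamma^0(u_+)\|_{\dot H^{\sigma-1}}$. By \eqref{Gam} and Lemma \ref{free}(iii),
$$
\bh\text{ satisfies }\eqref{gauge}\iff\Gamma\equiv0\iff\Gamma^0(u_+)\equiv0\iff G\text{ satisfies }\eqref{gaugescri}.
$$
So data in $\mathcal V^{s,\lambda}_\epsilon$ give vacuum solutions, and $\mathcal RW$ maps $\mathcal V^{s,\lambda}_\epsilon$ onto $\mathcal W^{s,\lambda}\cap\mathcal RW(B_\epsilon)$. This proves Theorem \ref{T1}. \qed

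\section{Sharpness of the Weights}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $\chi\neq0$ be a real spatial symmetric tensor which is trace free and divergence free, with $\hat\chi\in C_c^\infty(\R^n\setminus0)$. The free wave with data $(0,\chi)$ satisfies $\Gamma^0=0$. Its radiation field $G$ lies in every $\mathcal W^{s,\lambda}$. Suppose that $\eta G=\mathscr{R_F}\bh_\eta$ with $\bh_\eta\in\mathcal V_\epsilon^{s,\lambda}$, along a sequence $\eta\downarrow0$.

Apply Theorem \ref{T1} with the smaller weight $\frac{n-1}2$. Then $\|\bh_\eta\|_{X^{s,(n-1)/2}}\lesssim\eta$. The difference $\bh_\eta-\eta(0,\chi)$ is $O(\eta)$ in $\dot H^{3/2}\times\dot H^{1/2}$, and by \eqref{duh} it is $O(\eta^2)$ in $\dot H^{1/2}\times\dot H^{-1/2}$. So $\bh_\eta/\eta\to(0,\chi)$ in $\dot H^1\times L^2$, and $h^0_\eta\to0$ uniformly.

Let $\mathrm{II}$ be the second fundamental form of $\{t=0\}$. The Hamiltonian constraint has the form
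$$
|\mathrm{II}|^2-(\tr\mathrm{II})^2=\operatorname{div}\big(\Theta(h^0)\nabla h^0\big)+\Theta(h^0)(\nabla h^0,\nabla h^0).
$$
Since $\lambda\geq n-2$, Sobolev embedding gives $\nabla h^0=o(r^{1-n})$, so the divergence integrates to zero. Integrate over $\R^n$, divide by $\eta^2$ and let $\eta\to0$. As $\mathrm{II}/\eta\to\pm\chi/2$ in $L^2$, we get $\frac14\|\chi\|_{L^2}^2=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
It suffices to take $\lambda=1$. Let $(t',x)$ be inertial coordinates on Minkowski space. Let $\xi$ be the free wave with data $(\xi^0,0)$, where
$$
\xi^0=\eta\sin\log\log(e+r^2)
$$
and $\eta>0$ is small. For $j\geq1$ and $|t'|\leq1$, local energy estimates give $|\partial^j\xi|\lesssim\eta\langle x\rangle^{-j}/\log(e+r^2)$. Thus $\partial\xi$ has data of size $O(\eta)$ in every $X^{s,1}$. For $j\geq n$, $\partial^j\xi$ has data in every $X^{s,n/2}$. Lemmas \ref{free} and \ref{prod}(i) give
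\begin{equation}\label{xi}
|\partial^j\xi|\lesssim\eta\langle t'\rangle^{-\frac12}\quad(j\geq1),\qquad
|\partial^j\xi|+|Z\partial^j\xi|\lesssim\langle t'\rangle^{-\frac{n-1}2}\quad(j\geq n).
\end{equation}
So $(t,x)=(t'+\xi,x)$ are global wave coordinates for the flat metric. In them $h$ is an analytic function of $\partial\xi$, with $h_{00}=1-(1+\partial_{t'}\xi)^{-2}$. The slice $t=0$ lies in $|t'|\leq1$. Hence the data lie in $\mathcal V^{s,1}_\epsilon$ for small $\eta$.

We claim that $\xi(t',x)-\xi^0(x)\to0$ as $t'\to\infty$ with $t'-r$ bounded. Decompose $\xi^0(\cdot)-\xi^0(x)$ with the partition $\chi_j$. Pieces with $2^j\gg t'$ do not influence $(t',x)$. After rescaling, each other piece is bounded in every $C^l$ by a multiple of $(1+|\log(2^{-j}t')|)/(1+j)$. By the decay of free waves, it contributes at most $C(2^j/t')^{\frac{n-1}2}$ times this quantity. The sum is $O(1/\log t')$, which proves the claim.

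We may assume $k\geq n^2$, since convergence for one $k$ implies it for all larger $k$. At fixed $t$, the derivative $\partial_r^kh_{00}$ equals $2\partial_r^k\partial_{t'}\xi$ plus bounded multiples of products
$$
\partial^{j_1}\xi\cdots\partial^{j_l}\xi,\qquad l\geq2,\quad j_i\geq1,\quad\textstyle\sum(j_i-1)=k .
$$
In each product, either some $j_i\geq n$ or $l\geq n$. By \eqref{xi} it is $O(t^{-n/2})$ near the cone. Let $\Psi$ be the $k$-th $\tau$-derivative of the radiation field of $\partial_{t'}\xi$. By Lemma \ref{free}(iii) and the equicontinuity in \eqref{xi},
$$
\partial_\tau^k(\tilde h_t)_{00}(\tau,\theta)=2\Psi\big(\tau-\xi^0(t\theta)\big)+o(1)
$$
locally uniformly. The function $\Psi$ is nonzero and in $L^2$, so it is not periodic. Since $\xi^0(t\theta)$ takes both values $\pm\eta$ at arbitrarily large times, there is no limit.
\end{proof}

\section{Modified M\o ller Wave Operator}\label{S7}

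We prove Theorem \ref{T3}. Now $0<\lambda\leq1$ and $M>\frac n2+2\geq4$.

If $\lambda<\min\{1,\frac{n-3}2\}$, put $\lambda'=\lambda$ and $J=\mathrm{Id}$. Otherwise put $\lambda'=\frac14$ and $J=J_0^2$, where $J_0$ is spatial convolution with a fixed $\rho\in C_c^\infty$ of integral $1$. Choose $\kappa<\lambda'$, and set
$$
\sigma'=\tfrac n2-\lambda'\geq\sigma,\qquad a_0=\sigma'-\tfrac32>0 .
$$
The mollifier serves only to make first derivatives restrictable to a cone. Spatial translations of bounded length act boundedly on our scales. Also $J_0$ and $J_0\nabla$ map $E^{a,\gamma}$ to $E^{a',\gamma}$ for $a\leq a'$. Finally $1-J=\sum\rho_i*\partial_i$ with compactly supported $\rho_i\in L^1$. So for $u\in\cE$ and $u^\flat=Ju$,
\begin{equation}\label{flat}
u^\flat\in E^{\sigma'},\qquad\partial u^\flat\in E^{\sigma'-1},\qquad u-u^\flat\in E^\sigma\cap E^{\sigma-1}.
\end{equation}

\subsection{The Cone}
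Put $T=1+t$, $w=r-T$ and $z=w/T$. Let $\Tr$ be restriction to the cone $w=0$, which has coordinates $(T,\theta)$. On the cone let $D=T\partial_T$, and let $\bn$ be the gradient on the unit sphere, with values in $\R^n$. The scale $C^a$ on the cone has $\|v\|_0=\sup_{T\geq1}T^{\lambda'}\|v\|_{H^a(\Sp)}$, and its higher norms are formed with $D$ and the $Z_{ij}$. For $a=a_0$ and $a=a_0+1$, the product $C^a\times C^a\to C^a$ has loss $3$. Indeed $H^{a+3}\subset H^{n/2}$, and $H^{n/2}(\Sp)$ acts on $H^a(\Sp)$.

Let $\Lambda=(1-\Delta_\theta)^{1/2}$. For $\chi\in C_c^\infty(-\frac14,\frac14)$ define the extension $\Ext_\chi v=\chi(z\Lambda)v(T,\cdot)$. Write $\Ext$ for one fixed choice with $\chi=1$ near $0$.

\begin{lemma}\label{cone}
The following maps of scales are bounded:
\begin{gather*}
\Tr:E^{\sigma'}\to C^{a_0+1},\qquad T\Tr:E^{\sigma'-1}\to C^{a_0},\qquad T^2\Tr:E^{\sigma'-1,1+\kappa}\to C^{a_0},\\
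\Ext_\chi:C^{a_0+1}\to E^{\sigma'},\qquad T^{-1}\Ext_\chi:C^{a_0}\to E^{\sigma'-1}.
\end{gather*}
There is also a bounded linear map $H\mapsto(\Pi H,A)$, from symmetric $H\in E^{\sigma'}$ with $H^{00}=0$ to coefficients of type II with $a=\sigma'$. It satisfies $\Pi H=H$ whenever $\Tr H(dw,dw)=0$.
\end{lemma}

\begin{proof}
Replacing $t$ by $T$ changes the fields $Z$ only by translations. For functions supported in $|z|\leq\frac12$, Lemma \ref{loc} gives $\|u\|_{\dot H^a}\simeq T^{n/2-a}\|u\|_{H^a_{z,\theta}}$. In this region, each $Z$ is a combination of the fields $T\partial_T,\partial_z,Z_{ij}$ of the coordinates $(T,z,\theta)$. The coefficients are smooth in $(1/T,z,\theta)$, so they are symbols of order $0$.

The trace bounds follow from the trace theorem, since $\sigma'-1>\frac12$ and $D\Tr=\Tr Z_{00}$. Expansion in spherical harmonics shows that $\Ext_\chi$ maps $H^{a-1/2}(\Sp)$ to $H^a_{z,\theta}$ for $a\geq0$. It commutes with $D$ and $Z_{ij}$, and $\partial_z\Ext_\chi=\Ext_{\chi'}\Lambda$. This gives the extension bounds.

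Define $\Pi H$ by subtracting $\delta^{ij}\Ext\Tr H(dw,dw)$ from $H^{ij}$. It remains to construct $A$ when $\Tr H(dw,dw)=0$. We split $H$ by a cutoff in $z$. The field $(T^2-r^2)\partial_\alpha$ is a combination of the $Z$ with coefficients linear in $(T,x)$. So away from $z=0$, $\partial_\alpha$ is such a combination with symbols of order $-1$, and we get $A\in E^{\sigma'-1}$.

Near $z=0$ use the coordinates $(T,w,\theta)$. In them $Z_{00}=T\partial_T+w\partial_w$ and $\theta^iZ_{0i}=r\partial_T-w\partial_w$. So the $Z$ generate the same module as $T\partial_T$, $w\partial_w$, $\partial_w$, $Z_{ij}$. Moreover $\partial_\alpha-(\partial_\alpha w)\partial_r$ is $T^{-1}$ times an element of this module. Thus, up to terms of the required form,
$$
H\partial^2=b\,\theta^i\theta^l\partial_i\partial_l=(b/w)\,\theta^l(w\partial_r)\partial_l,\qquad b=H(dw,dw).
$$
We must show that $b/w\in E^{\sigma'-1}$. As $b$ vanishes at $w=0$, we have $b/w=Q_0b$, where
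$$
Q_ib=\int_0^1\varsigma^i(\partial_wb)(T,\varsigma w,\theta)\,d\varsigma .
$$
The dilation $z\mapsto\varsigma z$ has norm $O(\varsigma^{-1/2})$ on $H^a_{z,\theta}$ for $a\geq0$. So $Q_i$, followed by a cutoff, maps $E_0^{\sigma'}$ to $E_0^{\sigma'-1}$. It commutes with $T\partial_T$ and $Z_{ij}$, while $\partial_wQ_i=Q_{i+1}\partial_w$ and $w\partial_wQ_i=Q_i(w\partial_w-1)$. This gives the bound at every level.
\end{proof}

\subsection{The Equations in the New Coordinates}
Let $\Phi=(t+f,x)$, $u=h\circ\Phi$, $p=\partial f$ and $q=\partial^2f$. The old coordinate derivatives become $e_\alpha=\partial_\alpha-p_\alpha(1+p_0)^{-1}\partial_t$. So \eqref{red} is equivalent to
\begin{equation}\label{long}
\Box u+H(u,p)\partial^2u=N:=\Theta(u,p)(\partial u,\partial u)+\Theta(u,p)(q,\partial u).
\end{equation}
Here $m^{-1}+H$ is the multiple of $g^{\alpha\beta}(u)e_\alpha\otimes e_\beta$ for which $H^{00}=0$.

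We seek $f=T\Ext\phi$, with $\phi$ a function on the cone. Then $\Tr p=((D+1)\phi,\bn\phi)$. For small $v$ and $\omega\perp\theta$, let $\cH(\theta,v,\omega)$ be the small solution of
\begin{equation}\label{null}
g^{\alpha\beta}(v)\nu_\alpha\nu_\beta=0,\qquad\nu=\big(1,-(1+\cH)\theta-\omega\big).
\end{equation}
Extend it to $\omega\in\R^n$ by orthogonal projection. It is analytic, and $\cH=O(|v|+|\omega|^2)$. When $p=(\cH,\omega)$, the covector $(e_\alpha w)_\alpha$ is a multiple of $\nu$. So the eikonal equation which makes the cone characteristic for $H(u^\flat,p)$ is
\begin{equation}\label{eik}
\mathfrak e:=(D+1)\phi-\cH(\theta,v,\bn\phi)=0,\qquad\phi|_{T=1}=0,\qquad\text{where }v=\Tr u^\flat .
\end{equation}

Solving \eqref{eik} directly would give $\phi\in C^{a_0+1}$, which is one derivative too few. We take instead the unknown
$$
U=(u,\phi)\in\cE\times C^{a_0+2},
$$
and we shall recover \eqref{eik} at the end. Put $\psi=T\Tr\partial u^\flat\in C^{a_0}$. Both $Dv$ and $\bn v$ are linear in $\psi$. Define
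$$
\phi_1=\cH(\theta,v,\bn\phi)-\phi\in C^{a_0+1},\qquad
\phi_2=\cH_vDv+\cH_\omega\cdot\bn\phi_1-\phi_1\in C^{a_0}.
$$
From now on, $p$ and $q$ denote the result of expanding $\partial(T\Ext\phi)$ and $\partial^2(T\Ext\phi)$ in the coordinates $(T,z,\theta)$, and replacing $D\phi$ by $\phi_1$ and $D^2\phi$ by $\phi_2$. If $\mathfrak e=0$, they are the true derivatives of $f$. In any case $\Tr p=(\cH,\bn\phi)$. By Lemma \ref{cone}, $p\in E^{\sigma'}$ and $q\in E^{\sigma'-1}$ are tame of order $1$ in $U$.

Put $H^\flat=H(u^\flat,p)$ and $B=H(u,p)-H^\flat$. If $u$ solves \eqref{long}, then
\begin{equation}\label{eqflat}
\Box u^\flat+H^\flat\partial^2u^\flat=N^\flat:=J(N-B\partial^2u)+[H^\flat,J]\partial^2u .
\end{equation}

\begin{lemma}\label{tame}
$H^\flat$ and $B$ are coefficients of type II, tame of order $1$ in $U$. The sources $N\in\cN$ and $N^\flat\in E^{\sigma'-1,1+\kappa}$ are tame of order $2$.
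\end{lemma}

\begin{proof}
All the products below are instances of Lemma \ref{prod}(ii), with loss at most $\lambda+1$. This covers $N$ at once. By \eqref{null}, $\Tr H^\flat(dw,dw)=0$, so Lemma \ref{cone} applies to $H^\flat$. By \eqref{flat}, $B=\Theta(u,u^\flat,p)(u-u^\flat)$ lies in the scale $E^\sigma\cap E^{\sigma-1}$. It is therefore of type II with $a=\sigma$ and $A=B$.

If $J=\mathrm{Id}$, then $N^\flat=N$. Otherwise recall that each term of $\partial^2u$ which occurs has the form $\partial_i\partial_\beta u$. We have
$$
J(B\partial_i\partial_\beta u)=J\partial_i(B\partial_\beta u)-J(\partial_iB\,\partial_\beta u).
$$
Both products lie in $\cN$, and $J$, $J\nabla$ map $\cN$ to $E^{\sigma'-1,1+\kappa}$. Next, $[H^\flat,J]=J_0[H^\flat,J_0]+[H^\flat,J_0]J_0$, and
$$
[H^\flat,J_0]\partial_i\varphi\,(x)=\int\partial_{y_i}\big[\rho(y)\big(H^\flat(x)-H^\flat(x-y)\big)\big]\,\varphi(x-y)\,dy .
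$$
This is an average of products of translates of $\nabla H^\flat\in E^{\sigma'-1}$ and of $\varphi$. In the first term $\varphi=\partial_\beta u$, so the average lies in $\cN$, and $J_0$ is then applied to it. In the second term $\varphi=J_0\partial_\beta u\in E^{\sigma'-1}$, so the average lies in $E^{\sigma'-1,1+\kappa}$.
\end{proof}

\subsection{Regularity of the Null Hypersurface}
Let $\mathcal X=D-\cH_\omega\cdot\bn$. A \emph{remainder} is a polynomial in $(\phi,\psi,\bn^2\phi)$ with coefficients analytic in $(\theta,v,\bn\phi)$.

\begin{lemma}\label{ray}
There are $\pi^{ij}$ and $\underline\ell^\beta$, analytic in $(\theta,v,\bn\phi)$, and a remainder $R_0$ with the following properties. The operator $\cL=\pi^{ij}\bn_i\bn_j-1$ equals $\Delta_\theta-1$ at $U=0$. The remainder $R_0$ vanishes at $U=0$, and its linear part involves only $v$ and $\psi$. If \eqref{eqflat} holds, then
\begin{equation}\label{id}
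\cL\mathfrak e+\zeta\cdot\bn\mathfrak e=(\mathcal X+1)(\cL\phi+S)-R
\end{equation}
for some continuous $\zeta$, where $S=2\cH_v\underline\ell^\beta\psi_\beta$ and $R=\cH_vT^2\Tr N^\flat+R_0$.
\end{lemma}

\begin{proof}
Since $M>4$, Sobolev embedding justifies the pointwise computations below. On the cone, the tensor $m^{-1}+H^\flat$ sends $dw$ to a vector tangent to the cone. Its spatial part is proportional to $g^{i\beta}\nu_\beta$. Differentiating \eqref{null} in $\omega$ shows that this is proportional to $\theta-\cH_\omega$. So the vector is a multiple of
$$
\ell=\partial_t+(\theta-\cH_\omega)\cdot\nabla=T^{-1}\mathcal X .
$$
Expand the tensor in a basis consisting of $\ell$, $\partial_t$ and vectors tangent to the spheres. Of these, only $\partial_t$ is not annihilated by $dw$. Hence
$$
m^{-1}+H^\flat=\ell\otimes\underline\ell+\underline\ell\otimes\ell+\pi ,
$$
with $\pi$ tangent to the spheres, and $\pi^{ij}=\delta^{ij}-\theta^i\theta^j$ at $U=0$. Since $\psi_j=\bn_jv+\theta_j\theta^i\psi_i$, equation \eqref{eqflat} on the cone reads
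\begin{equation}\label{wc}
\pi^{ij}\bn_i\bn_jv=-2\underline\ell^\beta(\mathcal X-1)\psi_\beta-(\tr\pi)\,\theta^i\psi_i+T^2\Tr N^\flat .
\end{equation}

Write $\equiv$ for equality up to remainders and multiples of $\bn\mathfrak e$. We have $D\bn\phi=\bn\phi_1+\bn\mathfrak e\equiv0$. So $D$ and $\bn$ of any analytic function of $(\theta,v,\bn\phi)$ are $\equiv0$. It follows that
$$
\cL(D+1)\phi\equiv(D+1)\cL\phi,\qquad
\cL\cH\equiv\cH_\omega\cdot\bn\cL\phi+\cH_v\pi^{ij}\bn_i\bn_jv .
$$
By \eqref{wc}, the last term is $\equiv-(\mathcal X+1)S+\cH_vT^2\Tr N^\flat$. Subtracting gives \eqref{id}.

Finally set $v=\psi=0$. The term discarded in the first relation is $-(D\pi^{ij})\bn_i\bn_j\phi$. Those discarded in the second are at least quadratic in $\phi$, because $\cH(\theta,0,\omega)=O(|\omega|^2)$. The other discarded terms vanish. This proves the statement about $R_0$.
\end{proof}

\begin{lemma}\label{transport}
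Let $V\in C^{a_0+1}$ be tangent to the spheres, with $\tn V$ small. Let $R\in C^{a_0}$, and measure $y_1$ in the scale $H^{a_0+j}(\Sp)$. The solution of
$$
(D+1+V\cdot\bn)y=R,\qquad y|_{T=1}=y_1
$$
satisfies $\tn y_{C^{a_0}}\lesssim\tn{y_1}+\tn R$. The analogue of \eqref{lip} also holds.
\end{lemma}

\begin{proof}
Let $\tn V<\epsilon$ and $l=\lceil a_0\rceil$. Since $M>\lceil n/2\rceil$, the angular derivatives of $V$ up to order $l$ are uniformly $O(\epsilon)$. By the energy identity, the propagator from $T_1$ to $T_2\geq T_1$ has norm $O((T_1/T_2)^{1-C\epsilon})$ on $L^2$ and on $H^l$. By interpolation the same holds on $H^{a_0}$. As $\lambda'<1$, we get $\|y\|_0\lesssim\|y_1\|_0+\|R\|_0$.

Write $V\cdot\bn$ as a combination of the $Z_{ij}$. Commute the equation with rotations, and use it to express the $D$-derivatives. This gives
$$
\|y\|_j\lesssim\|y_1\|_j+\|R\|_j+\sum_{\substack{|I|+|I'|\leq j+1\\ 1\leq|I'|\leq j}}\|Z^IV\cdot Z^{I'}y\|_0,\qquad Z\in\{D,Z_{ij}\}.
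$$
This is \eqref{comm}, with $(V,y)$ in place of $(A,\partial u)$. The product has loss $3<M-1$. So Steps 3 and 4 of the proof of Proposition \ref{lin} apply, with mollification in $(\log T,\theta)$. The regularized solutions have finite norms, because they equal $T^{-1}$ times a smooth function of $\theta$ for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Given a small $U=(u,\phi)$, define $U'=(u',\phi')$ by the linear problems
\begin{gather*}
\Box u'+H(u,p)\partial^2u'=N,\\
(\mathcal X+1)y=R,\qquad y|_{T=1}=S|_{T=1},\\
(\Delta_\theta-1)\phi'=y-S-(\cL-\Delta_\theta+1)\phi .
\end{gather*}
Here $p,N,\mathcal X,\cL,R,S$ are computed from $U$. For $u'$ we prescribe either
$$
u'[\infty]=\bh\qquad\text{or}\qquad u'[0]=\big(h^0,\ h^1+p_0\,e_0u|_{t=0}\big).
$$
The operator $(\Delta_\theta-1)^{-1}$ maps $C^{a_0}$ to $C^{a_0+2}$. So Proposition \ref{lin} and Lemmas \ref{tame}--\ref{transport} give
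$$
\tn{u'}\lesssim\tn\bh+\tn U^2,\qquad\tn{\phi'}\lesssim\tn u+\tn U^2 .
$$
For two inputs of size $\epsilon$, with differences denoted by a dot, they give
$$
\|\dot u'\|_0\lesssim\|\dot\bh\|_0+\epsilon\|\dot U\|_0,\qquad\|\dot\phi'\|_0\lesssim\|\dot u\|_0+\epsilon\|\dot U\|_0 .
$$
Give the component $\phi$ a small fixed weight in both norms. The map then preserves a small ball for $\tn\cdot$, and is a contraction on it for $\|\cdot\|_0$.

At the fixed point, \eqref{long} and \eqref{eqflat} hold, and $y=\cL\phi+S$. Hence $\cL\phi=0$ at $T=1$, and \eqref{id} gives $\cL\mathfrak e+\zeta\cdot\bn\mathfrak e=0$ on every sphere. The operator $\cL$ is elliptic, with zeroth order coefficient $-1$. By the maximum principle, $\phi|_{T=1}=0$ and $\mathfrak e=0$. This is \eqref{eik}.

Consequently $p=\partial f$ and $q=\partial^2f$ for $f=T\Ext\phi$, and $f|_{t=0}=0$. Lemma \ref{prod}(i) gives $|\partial f|\lesssim\epsilon\jt^{-\kappa}$, so $\Phi$ is a diffeomorphism of $\{t\geq0\}$. The tensor $h=u\circ\Phi^{-1}$ is $C^3$ and solves \eqref{red}. Its Cauchy data are
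$$
U[0]:=(u,e_0u)|_{t=0}.
$$
Since $\partial_tu=(1+p_0)e_0u$, the condition imposed at $t=0$ says exactly that $U[0]=\bh$. If $J=\mathrm{Id}$, then \eqref{eik} says that the image of the cone is null for $g$.

The two fixed point problems consist of the same equations. They differ only in whether $U[0]$ or $U[\infty]:=u[\infty]$ is prescribed, and $U\mapsto U[0]$ is tame of order $1$. So (A) and (B) of Section \ref{S5} hold for $U$. Sections \ref{homeo} and \ref{rad} use nothing else, and they apply unchanged.

For the gauge condition, note that $\Gamma\circ\Phi=\Gamma^0(u)+\Theta(u,p)\partial u$ with $\Theta(0,0)=0$. The last term lies in $E_2^{\sigma-1,\kappa}$. In the new coordinates the Bianchi identity reads
$$
\big(\Box+H(u,p)\partial^2\big)(\Gamma\circ\Phi)=\Theta(u,p)\big(\partial u,\partial(\Gamma\circ\Phi)\big)+\Theta(u,p)\big(q,\partial(\Gamma\circ\Phi)\big).
$$
The right side has $\cN_0$ norm $O(\epsilon\|\Gamma\circ\Phi\|_{\cE_0})$. So the argument of Section \ref{gg} applies to $\Gamma\circ\Phi$. It shows that \eqref{gauge}, $\Gamma\equiv0$ and \eqref{gaugescri} are equivalent. This completes the proof. \qed

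\section{Appendix}

\begin{proof}[Proof of Lemma \ref{loc}]
Put $\lambda=l/2-a>0$. The dual of $H^{a,\lambda}$ is $H^{-a,l-\lambda}$. So it suffices to show $\|u\|_{H^{a,\lambda}}\lesssim\|u\|_{\dot H^a}$ for all $|a|<l/2$.

By Bernstein's inequality, the frequencies $\nu\leq2^{-j}$ contribute at most $C\sum_{\nu\leq2^{-j}}(2^j\nu)^\lambda\|P_\nu u\|_{\dot H^a}$ to the $j$-th term of the norm. By Young's inequality this has $\ell^2_j$ norm $O(\|u\|_{\dot H^a})$.

For $\nu>2^{-j}$, take an even integer $b>|a|$ and put
$$
U_\nu=\sum_{|\alpha|\leq b}\nu^{-|\alpha|}\big(|\partial^\alpha P_\nu u|+\nu^b|\partial^\alpha\Delta^{-b/2}P_\nu u|\big).
$$
Then $\|U_\nu\|_{L^2}\lesssim\|P_\nu u\|_{L^2}$. The Leibniz rule gives
$$
\|(\chi_jP_\nu u)(2^j\cdot)\|_{H^{\pm b}}\lesssim(2^j\nu)^{\pm b}\,2^{-jl/2}\|U_\nu\|_{L^2(\operatorname{supp}\chi_j)}.
$$
So these functions are almost orthogonal in $H^a$. They contribute at most $C\sum_\nu\nu^{2a}\|U_\nu\|^2_{L^2(\operatorname{supp}\chi_j)}$ to the square of the $j$-th term. The supports have bounded overlap, and summation over $j$ finishes the proof.
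\end{proof}

\begin{proposition}
For $0<\delta<1$, the space $Y^{s,\lambda}$ is \eqref{wangspace}.
\end{proposition}

\begin{proof}
Here $|\sigma|<\frac12$. The space $Y_j$ is defined by $\partial_\tau^a(\tau\partial_\tau)^bG\in\dot H^\sigma(\R;H^l(\Sp))$ for $a+b+l\leq j$. Expand $G$ in spherical harmonics of degree $\ell$, and apply Lemma \ref{loc} on $\R$, where $\frac12-\sigma=\delta$. The norm of $Y_j$ becomes the $\ell^2$ sum of the norms of the functions $2^{i\delta}(\chi_iG_\ell)(2^i\cdot)$, taken with the Fourier weight $\langle\eta\rangle^\sigma(\langle\eta\rangle+\ell)^j$. This exhibits the $Y_j$ as retracts of weighted $L^2$ spaces, so interpolation replaces $j$ by $M$. Finally,
$$
\langle\eta\rangle^\sigma(\langle\eta\rangle+\ell)^M\simeq\langle\eta\rangle^{\frac12-\delta}\langle\ell\rangle^{s-\frac12+\delta}+\langle\eta\rangle^s,
$$
which is the weight defining \eqref{wangspace}.
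\end{proof}

\end{document}
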